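# A short proof of tightness for the maximal displacement of a radially symmetric branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezborodov and Gantert proved that the maximal distance to the origin of a radially symmetric branching random walk in $\mathbb R^d$ is $\frac{\Psi(\lambda)}{\lambda}n+\frac{d-4}{2\lambda}\ln n$, up to a tight error. We give a short, self-contained proof of their theorem with no additional assumption. Both the upper and the lower bound rest on one first-moment inequality for a one-dimensional projection of the process.

## 1. Introduction

### The theorem

Let $d\ge1$, and let $\mathcal L=\sum_{i=1}^N\delta_{Y_i}$ be a finite point process on $\mathbb R^d$ with mean measure $\mu$. The branching random walk starts with one particle at the origin. At each step, every particle is replaced by an independent copy of $\mathcal L$ translated to its position.

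We write $\mathbb T_n$ for the $n$-th generation, $X(u)$ for the position of a particle $u$, and $u_j$ for its ancestor in generation $j$. Let $\mathcal S$ be the event of survival, and let
$$R_n=\max_{u\in\mathbb T_n}|X(u)|,\qquad \max\varnothing=-\infty .$$
The letters $\theta,\theta',\eta$ always denote unit vectors. We make two assumptions.

**(H1)** We have $1<\mathbb EN<\infty$, and the image of $\mu$ under $x\mapsto\theta\cdot x$ does not depend on $\theta$. We put $\Psi(t)=\ln\int e^{t\,\theta\cdot x}\mu(dx)$.

**(H2)** There are $\lambda,\varepsilon>0$ such that
$$\sup_\theta\ \mathbb E\Big[N\sum_{i=1}^N e^{(\lambda+\varepsilon)\,\theta\cdot Y_i}\Big]<\infty\qquad\text{and}\qquad\lambda\Psi'(\lambda)=\Psi(\lambda).$$

**Theorem.** *Assume (H1) and (H2), and let $r_n=\frac{\Psi(\lambda)}{\lambda}n+\frac{d-4}{2\lambda}\ln n$. Then*
$$\lim_{y\to\infty}\ \sup_{n\ge1}\ \mathbb P\big(|R_n-r_n|\ge y\ \big|\ \mathcal S\big)=0 .$$

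This contains the main theorem of Bezborodov and Gantert [BG]. They assume that the projected point processes $\sum_i\delta_{\theta\cdot Y_i}$ all have the same law. That gives the symmetry in (H1), and it makes the expectation in (H2) independent of $\theta$. Their other assumptions include the rest of (H1) and (H2).

### Previous results

In dimension one, the logarithmic correction is due to Bramson [Br] for branching Brownian motion, and to Addario-Berry and Reed [AR] and Hu and Shi [HS] for branching random walks. Aïdékon [A] proved convergence in law for branching random walks. Simplified one-dimensional arguments appear in [AS], [R] and [M2].

For branching Brownian motion in $\mathbb R^d$, Mallein [M1] proved tightness, and Kim, Lubetzky and Zeitouni [KLZ] proved convergence in law. Blanchet and Zhang [BZ] proved tightness for a related quantity, the first passage time of a multidimensional branching random walk to a distant target.

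To my knowledge, [BG] gives the only previous proof for the maximal distance of these branching random walks when $d\ge2$. That proof has three long parts:

- a two-sided ballot theorem for general moving barriers (Section 5 of [BG]);
- control of the transversal motion of a walk conditioned on a ballot event (Section 4.4);
- a correlation estimate for two directions, based on multidimensional local large deviations and a planar optimization problem (Section 4.5).

### What is new

The contribution is a simpler proof. It replaces the first part above by two short lemmas, removes the second, and reduces the third to a few lines. It also shows that only the mean measure needs to be symmetric. Three observations make this possible.

1. **Half-spaces can replace balls.** For the lower bound we count particles whose ancestors stay in a half-space moving at constant speed, and we integrate the count over the direction. Transversal coordinates never appear. The first moment is bounded below by a cyclic shift, so no lower ballot estimate for a curved barrier is needed.

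2. **Two half-spaces can be replaced by one.** A path that stays in two half-spaces also stays in their average. Thus the estimate for two directions is a special case of the estimate for one direction, with the barrier raised by a constant.

3. **Almost half of the exponential decay can be discarded.** A remark in Section 4.5 of [BG] notes that projecting on the bisector of the two directions would suffice under an exponential moment of order $2\lambda+\varepsilon$. We bound the contribution of a particle at depth $b$ below the barrier using a decay rate in $b$ only slightly above $\lambda/2$. This is still enough, and it requires only the moment in (H2).

The remaining devices are known, and they are credited where they are used. We do not reprove the general ballot theorem of [BG] or its finer tail bounds, since the theorem does not need them.

We use four textbook results.

- **Berry–Esseen theorem.** Let $S_n$ be a sum of $n$ i.i.d. centred, nondegenerate variables with a finite third absolute moment. Let $G_n$ be a centred Gaussian variable with the same variance. Then $|\mathbb P(S_n\in I)-\mathbb P(G_n\in I)|\le B/\sqrt n$ for all intervals $I$, where $B$ depends only on the step law.
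- **Harris's inequality.** Two square-integrable, coordinatewise nonincreasing functions of finitely many independent real random variables have nonnegative covariance.
- **Optional stopping** for martingales at bounded stopping times.
- **The Galton–Watson dichotomy.** A supercritical Galton–Watson process almost surely either dies out or tends to infinity.

## 2. Preliminaries

Multiplying all positions by $\lambda$, we may assume that $\lambda=1$. Put
$$v=\Psi(1)=\Psi'(1),\qquad \kappa=\frac{d-1}2,\qquad K=\kappa+\frac32,\qquad \ell(j)=\ln(j+1).$$
By symmetry, $e^v=\int\cosh(\theta\cdot x)\,\mu(dx)\ge\mathbb EN>1$, so $v>0$. It suffices to prove the theorem with $r_n$ replaced by
$$\bar r_n=vn+\big(\kappa-\tfrac32\big)\ell(n).$$

Fix exponents
$$1<q<p<\min(2,1+\varepsilon).$$
Since $e^{px}\le e^{(1+\varepsilon)x}+e^{-(1+\varepsilon)x}$, the moment bound in (H2) also holds with exponent $p$. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d$, $p$, $q$ and the law of $\mathcal L$.

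**The projected walk.** Let $S_k=\xi_1+\dots+\xi_k$ have i.i.d. steps with law
$$\mathbb E\,\phi(\xi_1)=\int e^{\theta\cdot x-v}\phi(\theta\cdot x-v)\,\mu(dx).$$
This probability law does not depend on $\theta$. Its mean is $\Psi'(1)-v=0$, and $\mathbb Ee^{(p-1)|\xi_1|}<\infty$. It is nondegenerate because $\mathbb Ee^{-\xi_1}=\mathbb EN>1$. Induction on $k$ gives the usual many-to-one formula: for measurable $F\ge0$,
$$\mathbb E\sum_{u\in\mathbb T_k}F\big((\theta\cdot X(u_j)-vj)_{j\le k}\big)=\mathbb E\big[e^{-S_k}F\big((S_j)_{j\le k}\big)\big].\tag{1}$$

The density of $G_n$ is at most $C/\sqrt n$ everywhere, and at least $c/\sqrt n$ on $[-2\sqrt n,2\sqrt n]$. By the Berry–Esseen theorem we can therefore fix a constant $L$ such that
$$\mathbb P(x-1\le S_n\le x)\le C(n+1)^{-1/2}\qquad(n\ge0,\ x\in\mathbb R),\tag{2}$$
$$\mathbb P(x-L\le S_n\le x)\ge n^{-1/2}\qquad(n\ge L^2,\ |x|\le\sqrt n).\tag{3}$$
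The central limit theorem and nondegeneracy also give $\mathbb ES_n^-=\mathbb ES_n^+\ge c\sqrt n$.

**The sphere.** Let $\sigma$ be the uniform probability measure on the unit sphere. For $0<t\le2$, the cap $\{\theta:|\theta-\eta|\le t\}$ has measure between $ct^{2\kappa}$ and $Ct^{2\kappa}$. Consequently,
$$\sigma\{\theta:\theta\cdot x\ge s-1\}\ge c(1+s^+)^{-\kappa}\qquad(s\in\mathbb R,\ |x|\ge s),\tag{4}$$
$$\int e^{-s|\theta-\eta|^2}\sigma(d\theta)\le C(1+s)^{-\kappa}\qquad(s\ge0).\tag{5}$$
Indeed, if $x=|x|\eta$, the set in (4) contains the cap $|\theta-\eta|^2\le1/(1+s^+)$. The integral in (5) is at most $1$, and for $s>0$ it equals $\int_0^\infty e^{-t}\sigma\{\theta:|\theta-\eta|^2\le t/s\}\,dt$.

**Elementary inequalities.** Subadditivity and concavity of $\ell$ give, for $n\ge1$ and $0\le i\le j\le n$,
$$0\le\ell(j)-\ell(i)\le\ell(j-i),\qquad \tfrac jn\,\ell(n)\le\ell(j).\tag{6}$$
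Finally, since $\frac{n+1}{(k+1)(n-k+1)}\le\frac1{k+1}+\frac1{n-k+1}$, the numbers
$$\beta_{n,k}=\Big(\frac{n+1}{(k+1)(n-k+1)}\Big)^{3/2}\quad\text{satisfy}\quad\sum_{k=0}^n\beta_{n,k}\le C.\tag{7}$$

## 3. The first-moment inequality

The first lemma is a known type of estimate, and we include a proof. The combination of a correlation inequality with optional stopping is taken from Denisov, Sakhanenko and Wachtel [DSW].

**Lemma 1.** *For $b\ge0$ and $n\ge0$,*
$$\mathbb P\big(S_j\le b+K\ell(j)\text{ for all }j\le n\big)\le\frac{C(1+b)}{\sqrt{n+1}}.$$
*The same bound holds for the walk $-S$.*

*Proof.* Let $\tau=\inf\{j:S_j>b+K\ell(j)\}$, so that $\tau\ge1$. Put
$$K'=\frac2{p-1},\qquad M=\sum_{j\ge1}\big(\xi_j-K'\ell(j)\big)^+.$$
Since $x^+\le Ce^{(p-1)x}$, the $j$-th term has mean at most $C(j+1)^{-2}$. Hence $\mathbb EM<\infty$.

Let $n\ge1$. At time $(\tau\wedge n)-1$ the walk has not crossed the barrier, and $\xi_j\le M+K'\ell(j)$ for every $j$. Therefore
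$$S_{\tau\wedge n}^+\le b+M+(K+K')\,\ell(\tau\wedge n).$$
Both $\mathbf 1\{\tau>n\}$ and $S_n^-$ are nonincreasing functions of $\xi_1,\dots,\xi_n$. Harris's inequality and the identity $\mathbb ES_{\tau\wedge n}=0$ give
$$c\sqrt n\;\mathbb P(\tau>n)\le\mathbb E[S_n^-;\,\tau>n]\le\mathbb ES_{\tau\wedge n}^-=\mathbb ES_{\tau\wedge n}^+.$$
It follows that, for all $n\ge0$,
$$\mathbb P(\tau>n)\le C\,\frac{1+b+\mathbb E\,\ell(\tau\wedge n)}{\sqrt{n+1}}.\tag{8}$$
Now use $\ell(j+1)-\ell(j)\le1/(j+1)$, and apply (8) with the crude bound $\ell(\tau\wedge j)\le\ell(j)$:
$$\mathbb E\,\ell(\tau\wedge n)\le\sum_{j\ge0}\frac{\mathbb P(\tau>j)}{j+1}\le C\sum_{j\ge0}\frac{1+b+\ell(j)}{(j+1)^{3/2}}\le C(1+b).$$
Inserting this in (8) proves the bound. The proof for $-S$ is the same. ∎

Call a sequence $f_0,\dots,f_k$ *admissible* if $f_0\ge0$ and
$$|f_j-f_i-v(j-i)|\le K\ell(j-i)\qquad(0\le i\le j\le k).$$
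The proof of the next lemma is the standard splitting of a path into three parts, as in the appendix of [AS].

**Lemma 2.** *For every $k\ge0$, every admissible $f_0,\dots,f_k$ and every $\theta$,*
$$\mathbb E\sum_{u\in\mathbb T_k}\mathbf 1\{\theta\cdot X(u_j)\le f_j\text{ for all }j<k\}\;e^{-q(f_k-\theta\cdot X(u))^+}\le\frac{C(1+f_0)\,e^{vk-f_k}}{(k+1)^{3/2}}.$$

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. Put $g_j=f_j-vj$ and $D=g_k-S_k$, and let $A=\{S_j\le g_j\text{ for all }j<k\}$. By (1), and because $1<q<2$, the left side equals
$$e^{-g_k}\,\mathbb E\big[e^{D-qD^+};A\big]\le e^{-g_k}\,\mathbb E\big[e^{-(q-1)|D|};A\big].\tag{9}$$
Let $h=\lfloor k/3\rfloor$ and $i\in\mathbb Z$. On the event $A\cap\{i\le D<i+1\}$, the following hold:

- $S_j\le f_0+K\ell(j)$ for $j\le h$;
- $S_{k-j}-S_k\le g_{k-j}-g_k+D\le|i|+1+K\ell(j)$ for $1\le j\le h$;
- $g_k-i-1\le S_k\le g_k-i$.

The first condition concerns the first $h$ steps. The bound $S_{k-j}-S_k\le|i|+1+K\ell(j)$ concerns the last $h$ steps. Lemma 1 bounds the probabilities of these two independent events. Given those $2h$ steps, we bound the probability of the third condition by applying (2) to the remaining $k-2h\ge h$ steps. Thus
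$$\mathbb P(A,\ i\le D<i+1)\le C(1+f_0)(2+|i|)(k+1)^{-3/2}.$$
Since $\sum_i(2+|i|)e^{-(q-1)|i|}<\infty$, the lemma follows from (9). ∎

## 4. The upper bound

This is the first-crossing argument of [M1] and [BG], with an integral over the sphere in place of a covering. Fix $n\ge1$ and $y\ge0$, and let
$$f_j=y+vj+\kappa\,\ell(j)-\tfrac32\big(\ell(n)-\ell(n-j)\big),\qquad0\le j\le n.$$
This sequence is admissible by (6). It satisfies $f_0=y$, $f_n=\bar r_n+y$ and $1+f_k^+\le C(1+y)(k+1)$. Let $V_k(\theta)$ be the random sum in Lemma 2 for $f_0,\dots,f_k$.

Suppose that $R_n>\bar r_n+y$. Then for some $k\le n$ there is a particle $u\in\mathbb T_k$ with $|X(u)|>f_k$ and $|X(u_j)|\le f_j$ for all $j<k$. This particle contributes at least $e^{-q}$ to $V_k(\theta)$ whenever $\theta\cdot X(u)\ge f_k-1$. By (4), for this $k$,
$$\int V_k\,d\sigma\ge c(1+y)^{-\kappa}(k+1)^{-\kappa}.$$
A union bound over $k$, Markov's inequality, Lemma 2 and (7) now give
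$$\begin{aligned}\mathbb P(R_n>\bar r_n+y)&\le C(1+y)^{\kappa+1}\sum_{k=0}^n(k+1)^{\kappa-3/2}e^{vk-f_k}\\&=C(1+y)^{\kappa+1}e^{-y}\sum_{k=0}^n\beta_{n,k}\ \le\ C(1+y)^{\kappa+1}e^{-y}.\end{aligned}\tag{10}$$

## 5. The lower bound

**Proposition 3.** *There are $\delta\in(0,1)$ and $n_0$ such that $\mathbb P(R_n\ge\bar r_n-L)\ge\delta$ for all $n\ge n_0$.*

*Proof.* We use the second moment method with a straight barrier, as [Br] and [R] do in dimension one. Let $\rho=\bar r_n/n$, and take $n$ large enough that $v/2\le\rho\le2v$. Put
$$a_k=e^{(v-\rho)k}(k+1)^{-3/2},\qquad 0\le k\le n.$$
Then $a_0=1$, $a_n=(n+1)^{-\kappa}$ and $a_{k-1}\le Ca_k$. Moreover,
$$a_ka_{n-k}=\beta_{n,k}\,a_n,\qquad a_{n-k}\le(k+1)^\kappa a_n.\tag{11}$$
The identity is immediate. The inequality follows from two applications of (6):
$$\ln a_{n-k}=\big(\tfrac32-\kappa\big)\tfrac{n-k}n\,\ell(n)-\tfrac32\,\ell(n-k)\le-\kappa\,\tfrac{n-k}n\,\ell(n)\le\kappa\,\ell(k)-\kappa\,\ell(n).$$

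For $u\in\mathbb T_k$, define the *depth* of $u$ in direction $\theta$ by
$$D_\theta(u)=\rho k-\theta\cdot X(u).$$
For $b\ge0$ and $k\le n$, the sequence $f_j=b+\rho j$, $j\le k$, is admissible by (6). Since $p<2$, we have $(1+b)e^{-b}\le Ce^{-pb/2}$. Lemma 2 therefore gives
$$\mathbb E\sum_{u\in\mathbb T_k}\mathbf 1\{b+D_\theta(u_j)\ge0\text{ for all }j\le k\}\;e^{-q(b+D_\theta(u))}\le C\,a_k\,e^{-pb/2}.\tag{12}$$

Call $u\in\mathbb T_k$ *$\theta$-good* if $D_\theta(u_j)\ge0$ for all $j\le k$. Let $U$ be the cap $\{\theta:\theta\cdot e_1\ge q/p\}$, where $e_1$ is the first coordinate vector. Note that $\sigma(U)>0$. Define
$$Z_\theta=\#\{u\in\mathbb T_n:\ u\text{ is $\theta$-good and }D_\theta(u)\le L\},\qquad Z=\int_UZ_\theta\,\sigma(d\theta).$$
If $Z>0$, then $R_n\ge\bar r_n-L$. By the Cauchy–Schwarz inequality, $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. It is therefore enough to show that $\mathbb EZ\ge ca_n$ and $\mathbb EZ^2\le Ca_n^2$.

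**Step 1: the first moment.** We use the classical cyclic shift argument [S]. Let $x=(\rho-v)n$, which is $O(\ln n)$. By (1),
$$\mathbb EZ_\theta\ge e^{-x}\,\mathbb P\big(S_j\le jx/n\text{ for all }j\le n,\ \ S_n\ge x-L\big).$$
Suppose that $x-L\le S_n\le x$. Shift the steps $\xi_1,\dots,\xi_n$ cyclically so that they start just after an index maximizing $S_j-jS_n/n$. The shifted walk has the same endpoint, and its value at each time $j$ is at most $jS_n/n\le jx/n$. So at least one of the $n$ cyclic shifts belongs to the event above.

All the shifts have the same law. Hence, for large $n$, (3) gives
$$\mathbb EZ_\theta\ge\frac{e^{-x}}n\,\mathbb P(x-L\le S_n\le x)\ge e^{-x}n^{-3/2}\ge a_n.$$
Thus $\mathbb EZ\ge\sigma(U)\,a_n$.

**Step 2: splitting at the last common ancestor.** Let $\mathcal F_k$ be the σ-field generated by the process up to time $k$. For $u\in\mathbb T_k$ with $k\le n$, put
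$$W_\theta(u)=\mathbf 1\{u\text{ is $\theta$-good}\}\;e^{-pD_\theta(u)/2}.$$
Let $Z_\theta(u)$ be the number of particles counted by $Z_\theta$ whose ancestor in generation $k$ is $u$. We claim that
$$\mathbb E[Z_\theta(u)\mid\mathcal F_k]\le C\,a_{n-k}\,W_\theta(u).\tag{13}$$
If $u$ is not $\theta$-good, both sides vanish. Otherwise, apply (12) to the subtree of $u$, with $n-k$ generations and $b=D_\theta(u)$. Each counted particle contributes at least $e^{-qL}$ to the sum in (12), so (13) follows.

If $u$ is a child of $w$ with displacement $Y$, then $D_\theta(u)=D_\theta(w)+\rho-\theta\cdot Y$. Since $\rho>0$, this gives $W_\theta(u)\le W_\theta(w)\,e^{p\,\theta\cdot Y/2}$. Also, by the inequality $st\le(s^2+t^2)/2$ and (H2),
$$\mathbb E\sum_{i\ne j}e^{p\,\theta\cdot Y_i/2}\,e^{p\,\theta'\cdot Y_j/2}\le\frac12\,\mathbb E\Big[N\sum_i\big(e^{p\,\theta\cdot Y_i}+e^{p\,\theta'\cdot Y_i}\big)\Big]\le C.\tag{14}$$

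Sorting pairs of particles by their last common ancestor $w$, we have
$$Z_\theta Z_{\theta'}=\sum_{w\in\mathbb T_n}Z_\theta(w)Z_{\theta'}(w)+\sum_{k=0}^{n-1}\ \sum_{w\in\mathbb T_k}\ \sum_{\substack{u\ne u'\\ \text{children of }w}}Z_\theta(u)Z_{\theta'}(u').$$
Apply (13) with $k=n$ to the first sum. In the second sum, $Z_\theta(u)$ and $Z_{\theta'}(u')$ are independent given $\mathcal F_{k+1}$. Apply (13) to each of them, then condition on $\mathcal F_k$ and use (14). Since $a_{n-k-1}\le Ca_{n-k}$, we obtain
$$\mathbb E[Z_\theta Z_{\theta'}]\le C\sum_{k=0}^na_{n-k}^2\ \mathbb E\sum_{w\in\mathbb T_k}W_\theta(w)W_{\theta'}(w).\tag{15}$$

**Step 3: from two directions to one.** Let $\theta,\theta'\in U$. Write $(\theta+\theta')/2=\gamma\eta$, where $\eta$ is a unit vector and $q/p\le\gamma\le1$. Fix $k\le n$, and put $b=\rho k(\gamma^{-1}-1)\ge0$. For $w\in\mathbb T_k$ and $j\le k$,
$$\frac{D_\theta(w_j)+D_{\theta'}(w_j)}{2\gamma}=\rho j(\gamma^{-1}-1)+D_\eta(w_j)\le b+D_\eta(w_j),$$
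with equality when $j=k$. So if $w$ is both $\theta$-good and $\theta'$-good, then $b+D_\eta(w_j)\ge0$ for all $j\le k$, and
$$W_\theta(w)W_{\theta'}(w)=e^{-p\gamma(b+D_\eta(w))}\le e^{-q(b+D_\eta(w))}.$$
We may therefore apply (12) in the direction $\eta$. Since $\rho\ge v/2$ and $\gamma^{-1}-1\ge(1-\gamma^2)/2=|\theta-\theta'|^2/8$, we get
$$\mathbb E\sum_{w\in\mathbb T_k}W_\theta(w)W_{\theta'}(w)\le C\,a_k\,e^{-pb/2}\le C\,a_k\,e^{-ck|\theta-\theta'|^2}.$$

Insert this in (15) and integrate over $U\times U$. By (5), (11) and (7),
$$\mathbb EZ^2\le C\sum_{k=0}^n a_ka_{n-k}\,\frac{a_{n-k}}{(k+1)^{\kappa}}\le C\,a_n^2\sum_{k=0}^n\beta_{n,k}\le C\,a_n^2 .$$
This proves the proposition. ∎

## 6. Proof of the theorem

Since $\mathbb P(\mathcal S)>0$, the bound (10) controls the upper tail uniformly in $n$. For the lower tail we use the standard argument of letting the population grow first.

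Fix $h\ge1$, and let $n\ge n_0+h$. Call $u\in\mathbb T_h$ *successful* if it has a descendant in $\mathbb T_n$ at distance at least $\bar r_{n-h}-L$ from $X(u)$. By Proposition 3, given $\mathcal F_h$, the particles of $\mathbb T_h$ are successful independently, each with probability at least $\delta$. If one of them is successful, the triangle inequality gives
$$R_n\ge\bar r_{n-h}-L-R_h\ge\bar r_n-Ch-L-R_h.$$
Hence
$$\mathbb P(R_n\le\bar r_n-y,\ \mathcal S)\le\mathbb E\big[(1-\delta)^{\#\mathbb T_h};\,\mathbb T_h\ne\varnothing\big]+\mathbb P(R_h\ge y-Ch-L).$$
For the finitely many $n<n_0+h$, the left side vanishes when $y$ is large, because $R_n\ge0$ on $\mathcal S$. It follows that
$$\limsup_{y\to\infty}\ \sup_{n\ge1}\ \mathbb P(R_n\le\bar r_n-y,\ \mathcal S)\le\mathbb E\big[(1-\delta)^{\#\mathbb T_h};\,\mathbb T_h\ne\varnothing\big].$$
As $h\to\infty$, the right side tends to $0$, by the Galton–Watson dichotomy and dominated convergence. Dividing by $\mathbb P(\mathcal S)$ completes the proof. ∎
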